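\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[left=3.25cm,right=3.25cm,top=2.5cm,bottom=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{propositionA}[theoremA]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\AC}{\mathbb{A}_{\C}}
\newcommand{\PC}{\mathbb{P}_{\C}}
\newcommand{\GC}{\mathbb{G}_{m,\C}}
\newcommand{\GR}{\mathbb{G}_{m,\R}}
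\newcommand{\HH}{\mathrm{H}}
\newcommand{\ttau}{\tilde{\tau}}
\newcommand{\sh}{\sigma^{\sharp}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}

\title[The real Altmann-Hausen presentation]{A short proof of the Altmann-Hausen presentation for real torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine variety, torus action, real structure, polyhedral divisor}

\begin{document}

\begin{abstract}
We give a short, direct proof of Gillard's description of real torus actions on normal affine $\R$-varieties by proper polyhedral divisors. The base of the divisor is built from finitely many invariant rational functions, and its coefficients are given by explicit inequalities. The construction needs no toric downgrading and no geometric invariant theory, and it does not assume the complex case.
\end{abstract}

\maketitle

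\tableofcontents

\section*{Introduction}

Altmann and Hausen showed in \cite{AH} that a normal affine $\C$-variety with an effective action of a torus $\T=\Spec(\C[M])$ can be written as
\[
X[Y,\D]:=\Spec(A[Y,\D]),\qquad A[Y,\D]:=\bigoplus_{m\in\omega_M\cap M}\HH^0(Y,\OO_Y(\D(m)))\,\mathfrak{X}_m .
\]
Here $\omega_M$ is the weight cone, $Y$ is a normal semi-projective variety, and $\D$ is a proper polyhedral divisor on $Y$ (see \S\ref{SubsectionPP}). For non-split tori, analogous descriptions were found by Langlois in complexity one \cite{Lang} and by Dubouloz and Liendo for the real circle \cite{DL}. Gillard then treated all real tori in \cite{Gil}. He later extended his result to fields of characteristic zero \cite{Gil2}, and Mart\'inez-N\'u\~nez extended it to arbitrary fields \cite{MN}.

The difficulty is to produce a pair $(Y,\D)$ on which the Galois group acts. In \cite{Gil,Gil2}, the variety is embedded equivariantly in an affine space. The problem is solved for that space by toric downgrading, using results of Altmann and Hausen and the descent of toric varieties, and the solution is pulled back. In \cite{MN}, the split case is proved first by adapting the arguments of \cite{AH}, where $Y$ comes from the limit of the GIT quotients. The Galois action is then transferred to $(Y,\D)$ through the theory of minimal polyhedral divisors and their semilinear morphisms. In this article we read $Y$ and $\D$ directly from a set of homogeneous generators of the coordinate ring.

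\medskip

Let us state the two halves of Gillard's result. We view an $\R$-variety as a $\C$-variety with an antiregular involution. Fix a real torus $(\T,\tau)$, and let $\ttau$ be the induced involution of $M$. The first half goes from the combinatorial data to the variety.

\begin{theoremA}[{\cite[Theorem 4.3]{Gil}}; Theorem \ref{Direct}]\label{ThmA}
Let $\omega_M\subset M_{\Q}$ be a full-dimensional $\ttau$-stable cone. Let $\D$ be a proper polyhedral divisor with tail cone $\omega_M^{\vee}$ on a normal semi-projective $\R$-variety $(Y,\sigma_Y)$. Let $h:\omega_M\cap M\to\C(Y)^*$ be a monoid morphism such that, for all $m\in\omega_M\cap M$,
\begin{equation}\label{cond}
\sigma_Y^*(\D(m))=\D(\ttau(m))+\Div_Y(h(\ttau(m)))\quad\text{and}\quad h(m)\,\sigma_Y^{\sharp}(h(\ttau(m)))=1 .
\end{equation}
These data define an $\R$-structure $\sigma_{X[Y,\D]}$ on $X[Y,\D]$ for which the $\T$-action is an action of $(\T,\tau)$.
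\end{theoremA}

This is a direct verification, and the substance lies in the converse. Let $(\T,\tau)$ act effectively on a normal affine $\R$-variety $(X,\sigma)$. Write $A=\C[X]=\bigoplus_m A_m$, and let $K$ be the field of rational functions of degree zero. Our main tool is the following model of $K$. It is obtained by turning finitely many elements of $K$, together with their conjugates, into morphisms to $\PC^1$.

\begin{propositionA}[Proposition \ref{Model}]\label{PropB}
The field $K$ has a normal model $Y$, projective over $\Spec(A_0)$, on which $\sigma$ induces an $\R$-structure and on which every nonzero $A_m$ generates an invertible sheaf.
\end{propositionA}

On this model, linear programming duality identifies suitable multiples of the divisors $\D(m)$ with the divisors of these invertible sheaves. All the required properties of $\D$ follow from this one identity, and we obtain the second half.

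\begin{theoremA}[{\cite[Theorem 4.6]{Gil}}; Theorem \ref{Converse}]\label{ThmC}
Every normal affine $\R$-variety with an effective $(\T,\tau)$-action of weight cone $\omega_M$ is equivariantly isomorphic to $(X[Y,\D],\sigma_{X[Y,\D]})$, for some $(Y,\sigma_Y)$, $\D$ and $h$ as in Theorem \ref{ThmA}.
\end{theoremA}

The proof of Theorem \ref{ThmC} relies only on the textbook facts listed in \S\ref{SectionNotation}. If $\sigma$ is omitted, it proves the complex statement \cite[Theorem 3.4]{AH}. The variety $Y$ depends on choices, and we do not claim that $\D$ is minimal; the theorem does not ask for this.

\medskip

Several ingredients are borrowed. The use of the sheaves generated by the weight spaces comes from \cite[\S 6]{AH}. The inequalities defining the coefficients of $\D$ are those used by Langlois over a one-dimensional base (see \cite{Lang} and \cite[\S 4.4]{LangThesis}). The exchange argument behind Proposition \ref{PropB} is Graver's optimality test in integer programming \cite{Graver}, with the cost function replaced by divisibility in a local ring. Graver bases play a related role for toric Hilbert schemes \cite{SST}, whose main components are compared with the Altmann-Hausen quotient in \cite{CP}. Finally, the formula for $h$ and the verification of Theorem \ref{ThmA} are those of \cite{Gil}. Our contribution is to combine these ideas into a direct proof, valid in any complexity.

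\medskip

Sections \ref{SectionNotation} and \ref{SectionRecall} contain notation and definitions. We prove Proposition \ref{PropB} in \S\ref{SubsectionModel}, and Theorems \ref{ThmA} and \ref{ThmC} in \S\ref{SubsectionMain}. In \S\ref{SubsectionQS} we recover, without Galois cohomology, that one may take $h=1$ for quasi-split tori. Two examples are computed in \S\ref{SectionEx}.

\section{Notation}\label{SectionNotation}

A $\C$-variety is an integral separated $\C$-scheme of finite type, and its points need not be closed. We fix dual lattices $M$ and $N$, with associated $\Q$-vector spaces $M_{\Q}$ and $N_{\Q}$, and we put $\T:=\Spec(\C[M])$. Cones are convex and polyhedral, and $0\in\N$.

Besides the finiteness of normalization and the valuative criterion of properness, we use three classical facts.

\begin{enumerate}[leftmargin=1cm,label=(F\arabic*)]
\item\label{Gordan} \emph{Gordan's lemma} \cite[\S 1.2]{Fult}. The solutions in $\N^r$ of a finite system of homogeneous linear equations with integer coefficients form a finitely generated monoid.

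\item\label{LP} \emph{Linear programming duality} \cite[\S\S 7.3--7.4]{Sch}. Let $m_1,\dots,m_n\in M$, let $c\in\Q^n$, and put $\Delta:=\{v\in N_{\Q}\mid \langle m_i,v\rangle\geq c_i \text{ for all } i\}$. Suppose that $a\cdot c\leq 0$ for every $a\in\Q_{\geq0}^n$ with $\sum a_im_i=0$. Then $\Delta\neq\emptyset$ and, for every $m$ in the cone spanned by the $m_i$,
\[
\min_{v\in\Delta}\langle m,v\rangle=\max\Big\{a\cdot c \ \Big|\ a\in\Q_{\geq0}^n,\ \sum a_im_i=m\Big\},
\]
both extrema being attained.

\item\label{Val} A normal domain is the intersection of the valuation rings of its fraction field that contain it \cite[Corollary 5.22]{AM}.
\end{enumerate}

\section{Real structures and polyhedral divisors}\label{SectionRecall}

\subsection{Real torus actions}\label{SubsectionRTA}

An action of $\T$ on an affine variety $X$ is the same as a grading $A:=\C[X]=\bigoplus_{m\in M}A_m$, the coaction sending $p\in A_m$ to $\chi^m\otimes p$. The \emph{weights} are the $m$ with $A_m\neq0$, and they span the \emph{weight cone} $\omega_M$. All actions are assumed effective, which means that the weights generate the group $M$. So $\omega_M$ is full-dimensional, and its dual $\omega_N:=\omega_M^{\vee}$ is pointed.

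The algebra $A_0$ is finitely generated, by \ref{Gordan} applied to the monomials of degree zero in homogeneous generators of $A$. Each $A_m$ is a finitely generated $A_0$-module, since elements of $A_m$ generating the ideal $A_mA$ also generate $A_m$ over $A_0$. We write $\C(X)_m$ for the set of fractions $p/q$ with $p\in A_{m+m'}$ and $0\neq q\in A_{m'}$ for some $m'\in M$. Then $A\cap\C(X)_m=A_m$, and $K:=\C(X)_0$ is a field.

An \emph{$\R$-structure} on a $\C$-variety is a scheme involution $\sigma$ lying over complex conjugation. We denote by $\sh$ the induced antilinear involution of the function field. By Galois descent, quasi-projective $\R$-varieties are equivalent to quasi-projective $\C$-varieties with an $\R$-structure, and we work with the latter throughout.

A \emph{real torus} $(\T,\tau)$ is given by an involution $\ttau$ of $M$, through $\tau^{\sharp}(\chi^m)=\chi^{\ttau(m)}$. It \emph{acts on} $(X,\sigma)$ if the action $\mu:\T\times X\to X$ satisfies $\mu\circ(\tau\times\sigma)=\sigma\circ\mu$. On comparing comorphisms, this condition becomes
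\begin{equation}\label{graded}
\sh(A_m)=A_{\ttau(m)}\quad\text{for all } m\in M .
\end{equation}
In that case $\ttau$ preserves $\omega_M$, and $\sh$ preserves $A_0$ and $K$.

\subsection{Polyhedral divisors}\label{SubsectionPP}

Let $Y$ be a normal variety. It is \emph{semi-projective} if the algebra $\HH^0(Y,\OO_Y)$ is finitely generated and $Y$ is projective over its spectrum. For a Weil $\Q$-divisor $D$, the nonzero sections of $\OO_Y(D)$ are the rational functions $f$ with $\Div_Y(f)+D\geq0$. If $D$ is Cartier and $f$ is a global section, $Y_f$ denotes the open set on which $f$ generates $\OO_Y(D)$. A $\Q$-divisor is \emph{semi-ample} if some positive multiple of it is Cartier and globally generated. It is \emph{big} if some positive multiple is Cartier and has a nonzero section $f$ with $Y_f$ affine.

Let $\omega_N\subset N_{\Q}$ be a pointed cone with dual $\omega_M$. An \emph{$\omega_N$-polyhedral divisor} is a formal sum $\D=\sum_Z\Delta_Z\otimes Z$ over the prime divisors of $Y$. Each $\Delta_Z\subset N_{\Q}$ is a nonempty polyhedron with tail (that is, recession) cone $\omega_N$, and $\Delta_Z=\omega_N$ for all but finitely many $Z$. For $m\in\omega_M$, put
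\[
\D(m):=\sum_Z\Big(\min_{v\in\Delta_Z}\langle m,v\rangle\Big)Z .
\]
We call $\D$ \emph{proper}, or an \emph{$\omega_N$-pp-divisor}, if $\D(m)$ is semi-ample for every $m\in\omega_M\cap M$, and big when $m$ is moreover interior to $\omega_M$.

For a pp-divisor $\D$ on a normal semi-projective variety $Y$, the algebra $A[Y,\D]$ of the introduction is a graded subalgebra of the group algebra $\C(Y)[M]=\bigoplus_m\C(Y)\mathfrak{X}_m$. Its spectrum $X[Y,\D]$ is a normal affine variety with an effective $\T$-action \cite[Theorem 3.1]{AH}. As in \cite{Gil}, this fact supplies the complex variety to which Theorem \ref{ThmA} refers. We do not need it for Theorem \ref{ThmC}, where we prove directly that $A[Y,\D]\cong\C[X]$.

\section{The presentation of normal affine $\R$-varieties}

\subsection{An equivariant model of the rational quotient}\label{SubsectionModel}

Let $(\T,\tau)$ act on an affine $\R$-variety $(X,\sigma)$, and keep the notation of \S\ref{SubsectionRTA}. Fix any nonzero homogeneous generators $g_1,\dots,g_n$ of $A$, of degrees $m_1,\dots,m_n$. For $a\in\Q^n$, put $\deg(a):=\sum a_im_i$. Thus $A_m$ is spanned by the monomials $g^a:=\prod g_i^{a_i}$ with $a\in\N^n$ and $\deg(a)=m$.

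\begin{proposition}\label{Model}
There is a normal variety $Y$ with $\C(Y)=K$ such that the inclusion $A_0\subset K$ defines a projective morphism $Y\to\Spec(A_0)$, and such that:
\begin{enumerate}[leftmargin=0.75cm,label=(\roman*)]
\item $Y$ has an $\R$-structure $\sigma_Y$ with $\sigma_Y^{\sharp}=\sh|_K$;
\item for some finite set $\Phi\subset K$, the open set $U\subset Y$ on which all elements of $\Phi$ are regular is affine; and
\item for every weight $m$ and every $y\in Y$, the $\OO_{Y,y}$-module $A_m\OO_{Y,y}\subset\C(X)$ is generated by a single monomial.
\end{enumerate}
\end{proposition}

\begin{proof}
By \ref{Gordan}, the monoid
\[
S:=\{(a,b)\in\N^n\times\N^n\mid\deg(a)=\deg(b)\}
\]
has a finite generating set $G$. Let $\Phi\subset K^*$ consist of the functions $g^b/g^a$, for $(a,b)\in G$, and of their images under $\sh$. Any quotient of two monomials of equal degree is a product of elements of $\Phi$, so $K=\C(\Phi)$. The inclusion $A_0\subset K$ and the elements of $\Phi$ define a morphism
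\[
\eta:\Spec(K)\longrightarrow P:=\Spec(A_0)\times(\PC^1)^{\Phi}.
\]
Let $Y$ be the normalization of the closure of its image. Then $\C(Y)=K$, and $Y$ is finite over $P$, hence projective over $\Spec(A_0)$.

\smallskip
\textit{(i)} Let $t_{\varphi}$ be the coordinate on the factor $\PC^1$ indexed by $\varphi\in\Phi$. Give $P$ the $\R$-structure that acts on $A_0$ by $\sh$ and sends $t_{\varphi}$ to $t_{\sh(\varphi)}$. Then $\eta$ is equivariant. So this $\R$-structure preserves the closure of the image, and it lifts to the normalization.

\smallskip
\textit{(ii)} The set $U$ is the preimage of $\Spec(A_0)\times(\AC^1)^{\Phi}$ under the finite morphism $Y\to P$.

\smallskip
\textit{(iii)} Put $\OO:=\OO_{Y,y}$. Each $\varphi\in\Phi$ defines a morphism $Y\to\PC^1$, so $\varphi\in\OO$ or $\varphi^{-1}\in\OO$. The $\OO$-module $A_m\OO$ is finitely generated, hence noetherian. We can therefore choose a monomial $g^a$ of degree $m$ for which $g^a\OO$ is maximal among the submodules generated by one such monomial.

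Let $g^b$ be any monomial of degree $m$. Write $(a,b)=\sum_j(a^{(j)},b^{(j)})$ with $(a^{(j)},b^{(j)})\in G$, and put $\varphi_j:=g^{b^{(j)}}/g^{a^{(j)}}\in\Phi$. Since $a-a^{(j)}\in\N^n$, the element
\[
g^a\varphi_j=g^{\,a-a^{(j)}+b^{(j)}}
\]
is again a monomial of degree $m$. If $\varphi_j\notin\OO$, then $\varphi_j^{-1}$ is a non-unit of $\OO$, so $g^a\OO\subsetneq g^a\varphi_j\OO$. This contradicts maximality. Hence every $\varphi_j$ lies in $\OO$, and $g^b=g^a\prod_j\varphi_j\in g^a\OO$.
\end{proof}

\subsection{The two main theorems}\label{SubsectionMain}

\begin{theorem}\label{Direct}
Let $(\T,\tau)$ be a real torus, and let $\omega_N\subset N_{\Q}$ be a pointed cone whose dual $\omega_M$ is $\ttau$-stable. Let $\D$ be an $\omega_N$-pp-divisor on a normal semi-projective $\R$-variety $(Y,\sigma_Y)$, and let $h:\omega_M\cap M\to\C(Y)^*$ be a monoid morphism satisfying \eqref{cond}. Then
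\begin{equation}\label{structure}
f\,\mathfrak{X}_m\longmapsto\sigma_Y^{\sharp}(f)\,h(\ttau(m))\,\mathfrak{X}_{\ttau(m)}
\end{equation}
is the comorphism of an $\R$-structure $\sigma_{X[Y,\D]}$ on $X[Y,\D]$, and $(\T,\tau)$ acts on $(X[Y,\D],\sigma_{X[Y,\D]})$.
\end{theorem}

The stability of $\omega_M$ is not an extra hypothesis, since it is needed for \eqref{cond} to make sense.

\begin{proof}
For $f\in\C(Y)^*$, the first identity in \eqref{cond} gives
\[
\Div_Y\big(\sigma_Y^{\sharp}(f)\,h(\ttau(m))\big)+\D(\ttau(m))=\sigma_Y^*\big(\Div_Y(f)+\D(m)\big).
\]
So \eqref{structure} defines an antilinear map sending $A[Y,\D]_m$ into $A[Y,\D]_{\ttau(m)}$. It is a ring morphism because $h$ is a monoid morphism, and it is an involution by the second identity in \eqref{cond}. In particular it satisfies \eqref{graded}.
\end{proof}

\begin{theorem}\label{Converse}
Let a real torus $(\T,\tau)$ act effectively on a normal affine $\R$-variety $(X,\sigma)$, with weight cone $\omega_M$ and dual cone $\omega_N$. Then one can find a normal semi-projective $\R$-variety $(Y,\sigma_Y)$, an $\omega_N$-pp-divisor $\D$ on $Y$ and a monoid morphism $h:\omega_M\cap M\to\C(Y)^*$ satisfying \eqref{cond}, together with a $(\T,\tau)$-equivariant isomorphism $(X,\sigma)\cong(X[Y,\D],\sigma_{X[Y,\D]})$.
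\end{theorem}

\begin{proof}
$\bullet$ \textit{\textbf{Step 0}: Setting.}

Take $(Y,\sigma_Y)$, $\Phi$ and $U$ from Proposition \ref{Model}. Since the weights generate $M$, every $\C(X)_m$ is nonzero. By choosing its values on a basis, we obtain a group morphism $u:M\to\C(X)^*$ with $u(m)\in\C(X)_m$. Put
\[
V_m:=u(m)^{-1}A_m\subset K\qquad\text{and}\qquad f_i:=g_i/u(m_i)\in K^*.
\]
The space $V_m$ is spanned by the products $\prod f_i^{a_i}$ with $a\in\N^n$ and $\deg(a)=m$.

\smallskip
$\bullet$ \textit{\textbf{Step 1}: The polyhedral divisor $\D$.}

For a prime divisor $Z\subset Y$, put $c_Z:=(-\ord_Z(f_1),\dots,-\ord_Z(f_n))$ and
\[
\Delta_Z:=\{v\in N_{\Q}\mid\langle m_i,v\rangle\geq-\ord_Z(f_i)\text{ for all } i\}.
\]
If $a\in\N^n$ has degree zero, then $\prod f_i^{a_i}\in A_0$ is regular on $Y$, so $a\cdot c_Z\leq0$. By scaling, the same holds for all $a\in\Q^n_{\geq0}$ of degree zero. Thus \ref{LP} applies, and $\Delta_Z\neq\emptyset$. The tail cone of $\Delta_Z$ is $\omega_N$. For all but finitely many $Z$ we have $c_Z=0$, and then $\Delta_Z=\omega_N$. Hence $\D:=\sum_Z\Delta_Z\otimes Z$ is an $\omega_N$-polyhedral divisor.

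Fix $m\in\omega_M\cap M$. By \ref{LP}, the coefficient of $Z$ in $\D(m)$ is
\begin{equation}\label{max}
\max\{a\cdot c_Z\mid a\in\Q_{\geq0}^n,\ \deg(a)=m\}.
\end{equation}
In particular $V_m\subset\HH^0(Y,\OO_Y(\D(m)))$. We claim that, for all sufficiently divisible $k\geq1$,
\begin{equation}\label{key}
\D(km)=k\D(m)\ \text{ is Cartier and }\ \OO_Y(\D(km))=V_{km}\,\OO_Y .
\end{equation}
Only finitely many vectors $c_Z$ occur. So there is a nonempty finite set of vectors $a\in\Q^n_{\geq0}$ of degree $m$ which contains a maximizer of \eqref{max} for every $Z$. Let $k$ be any common denominator of these vectors. Then $km$ is a weight, and the coherent sheaf $V_{km}\OO_Y$ is invertible by Proposition \ref{Model}\,(iii). It is therefore equal to $\OO_Y(E)$ for a Cartier divisor $E$, whose coefficient at $Z$ is
\[
\max\{-\ord_Z(f)\mid 0\neq f\in V_{km}\}=\max\{a\cdot c_Z\mid a\in\N^n,\ \deg(a)=km\}.
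\]
By the choice of $k$, this is $k$ times \eqref{max}. So $E=k\D(m)$, which proves \eqref{key}.

\smallskip
$\bullet$ \textit{\textbf{Step 2}: The isomorphism $A[Y,\D]\cong A$.}

Let $f\in\HH^0(Y,\OO_Y(\D(m)))$, and let $W$ be a valuation ring of $\C(X)$ containing $A$. Then $W\cap K$ is a valuation ring of $K$ containing $A_0$. Since $Y$ is proper over $\Spec(A_0)$, this ring contains $\OO_{Y,y}$ for some $y\in Y$. For $k$ as in \eqref{key} we have $f^k\in V_{km}\OO_{Y,y}$, so
\[
(f\,u(m))^k\in A_{km}\,\OO_{Y,y}\subset W .
\]
Hence $f\,u(m)\in W$. As $A$ is normal, \ref{Val} gives $f\,u(m)\in A$, that is, $f\in V_m$. Therefore $\HH^0(Y,\OO_Y(\D(m)))=V_m$ for all $m\in\omega_M\cap M$, and
\[
\Psi:A[Y,\D]\to A,\qquad f\,\mathfrak{X}_m\mapsto f\,u(m),
\]
is an isomorphism of graded algebras. The case $m=0$ gives $\HH^0(Y,\OO_Y)=A_0$, so $Y$ is semi-projective.

\smallskip
$\bullet$ \textit{\textbf{Step 3}: The divisor $\D$ is proper.}

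Each $\D(m)$ is semi-ample by \eqref{key}. Now let $m\in M$ be interior to $\omega_M$. Choose a homogeneous common denominator for $\Phi$, that is, a nonzero $q\in A_{m'}$ with $q\Phi\subset A_{m'}$. There is an integer $l\geq1$ with $lm-m'\in\omega_M$. For $k$ sufficiently divisible, there is a nonzero $r\in A_{k(lm-m')}$, and \eqref{key} holds with $kl$ in place of $k$. Put $f:=q^kr/u(klm)$.

Then $f$ and all the $f\varphi$, for $\varphi\in\Phi$, belong to $V_{klm}$. So they are sections of $\OO_Y(\D(klm))$. Since $f$ generates this sheaf on $Y_f$, every $\varphi\in\Phi$ is regular on $Y_f$, that is, $Y_f\subset U$. Thus $Y_f$ is the non-vanishing locus of a section of a line bundle on the affine variety $U$, and so it is affine. Hence $\D(m)$ is big.

\smallskip
$\bullet$ \textit{\textbf{Step 4}: The morphism $h$ and the $\R$-structures.}

By \eqref{graded}, the formula $h(m):=\sh(u(\ttau(m)))/u(m)$ defines a group morphism $h:M\to K^*$. Since $\sh$ and $\ttau$ are involutions, $h(m)\,\sigma_Y^{\sharp}(h(\ttau(m)))=1$. Moreover, for $f\in K$,
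\begin{equation}\label{transport}
\sh(f\,u(m))=\sigma_Y^{\sharp}(f)\,h(\ttau(m))\,u(\ttau(m)).
\end{equation}
Together with \eqref{graded}, this gives $\sigma_Y^{\sharp}(V_m)=h(\ttau(m))^{-1}V_{\ttau(m)}$ for all $m$. Let $m\in\omega_M\cap M$, and choose $k$ such that \eqref{key} holds for both $m$ and $\ttau(m)$. Then
\begin{align*}
\OO_Y\big(k\,\sigma_Y^*\D(m)\big)&=\sigma_Y^{\sharp}(V_{km})\,\OO_Y=h(\ttau(m))^{-k}\,V_{k\ttau(m)}\,\OO_Y\\
&=\OO_Y\big(k\,\D(\ttau(m))+k\Div_Y(h(\ttau(m)))\big)
\end{align*}
as subsheaves of the constant sheaf $K$. The two Cartier divisors are therefore equal. Dividing by $k$ gives the first identity in \eqref{cond}.

Finally, \eqref{transport} says that $\Psi$ carries the involution \eqref{structure} to $\sh$. So $\Psi$ induces the required $(\T,\tau)$-equivariant isomorphism.
\end{proof}

\subsection{Quasi-split tori}\label{SubsectionQS}

A real torus is \emph{quasi-split} if it is a product of copies of $\GR$ and of the Weil restriction $R_{\C/\R}(\GC)$. Equivalently, $\ttau$ permutes a basis of $M$.

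\begin{corollary}[{\cite[Proposition 4.13]{Gil}}]
If $(\T,\tau)$ is quasi-split, then Theorem \ref{Converse} holds with $h=1$.
\end{corollary}

\begin{proof}
It suffices to choose $u$ in Step 0 so that $\sh(u(e))=u(\ttau(e))$ for every $e$ in a basis permuted by $\ttau$. On an orbit $\{e,\ttau(e)\}$ with two elements, choose $u(e)$ freely and put $u(\ttau(e)):=\sh(u(e))$. If $\ttau(e)=e$, take a nonzero $w\in\C(X)_e$. The elements $w+\sh(w)$ and $\sqrt{-1}\,(w-\sh(w))$ of $\C(X)_e$ are fixed by $\sh$ and are not both zero. Take a nonzero one as $u(e)$.
\end{proof}

\section{Examples}\label{SectionEx}

In both examples the $g_i$ are the coordinate functions, and $(e_i)$ is the standard basis of $\Z^n$.

\begin{example}[A Weil restriction action]
Let $R_{\C/\R}(\GC)$ act on $\AC^3$ by $(s,t)\cdot(x,y,z)=(sx,ty,stz)$, with $\sigma(x,y,z)=(\bar y,\bar x,\bar z)$. The monoid $S$ is generated by the pairs $(e_i,e_i)$, $(e_1+e_2,e_3)$ and $(e_3,e_1+e_2)$. So $\Phi=\{1,w,w^{-1}\}$ with $w:=z/(xy)$. Since $A_0=\C$, we get $Y=\PC^1$ with $\sigma_Y:w\mapsto\bar w$. The choice $u(k,l):=x^ky^l$ gives $(f_1,f_2,f_3)=(1,1,w)$, $h=1$ and
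\[
\D=\{v\in\Q^2\mid v_1\geq0,\ v_2\geq0,\ v_1+v_2\geq1\}\otimes\{\infty\}.
\]
This agrees with the presentation found by downgrading in \cite[\S 5.2]{Gil}.
\end{example}

\begin{example}[A circle action]
Let the real circle, for which $M=\Z$ and $\ttau=-\mathrm{id}$, act on $\AC^2$ by $t\cdot(x,y)=(tx,t^{-1}y)$, with $\sigma(x,y)=(\bar y,\bar x)$. The monoid $S$ is generated by the pairs $(e_i,e_i)$, $(0,e_1+e_2)$ and $(e_1+e_2,0)$. With $w:=xy$ we have $A_0=\C[w]$ and $\Phi=\{1,w,w^{-1}\}$, so $Y=\AC^1$ with $\sigma_Y:w\mapsto\bar w$. The choice $u(m):=x^m$ gives $(f_1,f_2)=(1,w)$, and hence
\[
\D=[0,1]\otimes\{0\},\qquad h(m)=w^{-m}.
\]
The first identity in \eqref{cond} reads $\min(0,m)=\min(0,-m)+m$.
\end{example}

\end{document}
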